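\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\CF}{\mathcal F}
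\newcommand{\CA}{\mathcal A}
\newcommand{\CN}{\mathcal N}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title[Leray's problem with slip boundary conditions]{Leray's problem with slip
boundary conditions: existence in two and three dimensions and a sharp threshold
for solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the steady Navier--Stokes equations with nonhomogeneous slip boundary
conditions and arbitrary fluxes through the components of the boundary. Galdi and
Yamamoto proved existence in planar domains when the friction coefficient $\beta$,
the viscosity $\nu$ and the curvature $\kappa$ satisfy $\beta+2\nu\kappa\ge0$, and
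asked whether this condition can be dropped. We extend their theorem to arbitrary
smooth bounded three-dimensional domains, with an explicit a priori estimate and
under a weaker condition. We then answer their question in the negative. In an
annulus with constant friction on each circle, their condition is necessary and
sufficient for solvability with all data. When it fails, we compute a critical
inflow: below it a solution always exists, while at the critical value there are
arbitrarily small analytic forces for which no weak solution exists.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\BR^d$, $d=2$ or $3$, be a bounded domain whose boundary is of
class $C^\infty$ and has components $\Gamma_0,\dots,\Gamma_N$, the outer one being
$\Gamma_0$. We study the equations
\begin{equation}\label{NS}
-\nu\Delta\bu+\bu\cdot\nabla\bu+\nabla p=\bff,\qquad\dv\bu=0\qquad\text{in }\Omega
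\end{equation}
with Navier's boundary conditions
\begin{equation}\label{slip}
\bu\cdot\bn=a_*,\qquad\nu[S(\bu)\bn]_\tau+\beta\bu_\tau=\bb_*\qquad\text{on }\p\Omega.
\end{equation}
Here $\nu>0$ is the viscosity, $\beta\ge0$ the friction coefficient,
$S(\bu)=\nabla\bu+(\nabla\bu)^\top$, $\bn$ the outer unit normal, and the index
$\tau$ marks tangential parts. The data must satisfy
\begin{equation}\label{flux}
\bb_*\cdot\bn=0,\qquad\sum_{j=0}^N\CF_j=0,\quad\text{where }
\CF_j=\int_{\Gamma_j}a_*\,ds.
\end{equation}

For the no-slip condition, Leray \cite{Le} obtained a solution when every $\CF_j$
vanishes. Whether zero total flux suffices is known as Leray's problem. Korobkov,
Pileckas and Russo \cite{KPR} solved it for planar and for axially symmetric
flows. Helical flows are treated in \cite{KLW}, and Zhang \cite{Zh} recently
extended the theorems of \cite{KPR} to Lipschitz domains and data of finite
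energy. To our knowledge the general three-dimensional case is open.

For the slip conditions, existence with large data was shown in special planar
domains by Mucha \cite{Mu} and by Konieczny and Mucha \cite{KM}. The closest work
to ours is that of Galdi and Yamamoto \cite{GY}. Their main result
\cite[Theorem 2.3]{GY} gives a solution in every smooth bounded planar domain,
for all fluxes, provided that
\begin{equation}\label{GYcond}
\beta+2\nu\kappa\ge0\quad\text{on }\p\Omega,
\end{equation}
where $\kappa$ is the curvature in the direction of $\bn$. The proof uses the fact
that the head pressure of a steady Euler flow is constant on each $\Gamma_j$. As
they point out, this is false for $d=3$, so that their method does not cover even
the case of zero fluxes there. They also present an example of Korobkov and Ren in
which \eqref{GYcond} fails and the solutions form an unbounded set, and they leave
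open whether \eqref{NS}--\eqref{slip} is solvable in the plane for all $\nu>0$ and
$\beta\ge0$. Neustupa \cite{Ne} found unsolvable data when the vorticity is
prescribed on the boundary. That problem corresponds to $\beta=-2\nu\kappa$, which
is incompatible with $\beta\ge0$ if $N\ge1$.

We prove that \eqref{GYcond} suffices also for $d=3$, with no symmetry or
smallness assumption, and that it can be weakened (Theorems \ref{th1} and
\ref{th2}). We then show that it cannot be removed. In an annulus we determine
exactly for which constant friction coefficients, and at which inflow, solvability
is first lost (Theorem \ref{th3}).

The existence proof tests the equations with $\rho\bu+\nu\nabla\rho$, where the
positive weight $\rho$ is chosen to make this field solenoidal and tangent to the
boundary. The convective term then cancels exactly, and $\max\rho/\min\rho$ has a
bound that depends on $\bu$ only through $a_*$. Testing the equation for the head
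pressure with solutions of the adjoint drift--diffusion equation is an idea of
Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} in regularity theory, and the positivity
of weights such as $\rho$ is due to Droniou and V\'azquez \cite{DV}.

The nonexistence proof starts from the resonance behind the example of Korobkov
and Ren, which rules out rotationally symmetric solutions. The difficulty is to
exclude all other solutions, of any size. We show that for a generic symmetric
force there are none (Theorem \ref{th4}). Generic arguments for the steady
Navier--Stokes equations go back to Foias and Temam \cite{FT}. Here only symmetric
perturbations of the force are allowed, and we obtain transversality by a bracket
computation in the radial variable, in the spirit of control theory \cite{So}.

Section \ref{sec:res} states the results and Section \ref{sec:pre} collects
auxiliary lemmas. Theorems \ref{th1}, \ref{th2}, \ref{th4} and \ref{th3} are
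proved, in this order, in Sections \ref{sec:1}--\ref{sec:3}.

\section{Results}\label{sec:res}
\subsection{Weak solutions}
Let $J$ be the space of solenoidal fields in $W^{1,2}(\Omega)$ that are tangent to
$\p\Omega$, and put
\[
[\bu,\bphi]=\frac\nu2\int_\Omega S(\bu):S(\bphi)\,dx
+\int_{\p\Omega}\beta\bu_\tau\cdot\bphi_\tau\,ds.
\]
We always assume that $\beta\in C^1(\p\Omega)$, $\beta\ge0$, and that
$\beta\not\equiv0$ if $J$ contains a nonzero rigid motion. By Korn's inequality
and compactness, $\|\bw\|=[\bw,\bw]^{1/2}$ is then equivalent to the $W^{1,2}$
norm on $J$. By \emph{data} we mean
\[
\bff\in L^2(\Omega),\qquad a_*\in W^{3/2,2}(\p\Omega),\qquad
\bb_*\in W^{1/2,2}(\p\Omega)
\]
satisfying \eqref{flux}, and $\CD$ is the sum of these three norms. A \emph{weak
solution} is a solenoidal $\bu\in W^{1,2}(\Omega)$ with $\bu\cdot\bn=a_*$ and
\[
[\bu,\bphi]+\int_\Omega(\bu\cdot\nabla)\bu\cdot\bphi\,dx
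=\int_\Omega\bff\cdot\bphi\,dx+\int_{\p\Omega}\bb_*\cdot\bphi\,ds
\qquad\text{for all }\bphi\in J.
\]

Let $W=-\nabla_\tau\bn$ be the Weingarten map and $\kappa$ its smallest eigenvalue
on the tangent space. Thus $\kappa=-1/R$ if $\Omega$ is a ball of radius $R$. With
$t_-=\max\{-t,0\}$, we measure the failure of \eqref{GYcond} on
$\Sigma\subset\p\Omega$ by
\[
\Lambda(\Sigma)=\sup_{\bw\in J,\ \|\bw\|=1}
\int_\Sigma(\beta+2\nu\kappa)_-\,|\bw|^2\,ds<\infty.
\]

\subsection{Existence for large fluxes}
\begin{theo}\label{th1}
Let $d=2$ or $3$. There is $c_\Omega>0$, depending only on $\Omega$, with the
following property. Put $M=c_\Omega\nu^{-1}\|a_*\|_{W^{1/2,2}(\p\Omega)}$ and
suppose that
\begin{equation}\label{cond}
\vartheta:=1-(e^M-1)\Lambda(\p\Omega)>0.
\end{equation}
Then \eqref{NS}--\eqref{slip} has a weak solution, and every weak solution obeys
\begin{equation}\label{apriori}
\|\bu\|_{W^{1,2}(\Omega)}\le C(\Omega,\nu,\beta)\,\vartheta^{-1}e^M\CD.
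\end{equation}
\end{theo}

\begin{cor}
If $d=2$ or $3$ and \eqref{GYcond} holds, then \eqref{NS}--\eqref{slip} is
solvable for all data, and \eqref{apriori} holds with $\vartheta=1$.
\end{cor}

In the plane only the fluxes of $a_*$ matter.

\begin{theo}\label{th2}
Let $d=2$. Take $\Sigma=\p\Omega$ or, if there is an index $i$ with $\CF_j\le0$
for all $j\ne i$, take $\Sigma=\p\Omega\setminus\Gamma_i$. There is $c'_\Omega>0$,
depending only on $\Omega$, such that \eqref{NS}--\eqref{slip} has a weak solution
whenever
\[
(e^{M'}-1)\Lambda(\Sigma)<1,\qquad M'=c'_\Omega\nu^{-1}\sum_{j=0}^N|\CF_j|.
\]
\end{theo}

This contains \cite[Theorems 2.3 and 2.6]{GY}, in both of which
$\Lambda(\Sigma)=0$.

\subsection{Nonexistence and the critical flux}
Now let $\Omega=\{x\in\BR^2:R_1<r<R_0\}$, with polar coordinates $(r,\theta)$. Let
$\beta$ equal a constant $\beta_j$ on $\Gamma_j=\{r=R_j\}$, where
$(\beta_0,\beta_1)\ne(0,0)$. Put
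\[
\alpha_0=\frac{\beta_0}\nu-\frac2{R_0},\qquad
\alpha_1=\frac{\beta_1}\nu+\frac2{R_1},\qquad
\gamma_\mu(r)=\frac{R_1}{\alpha_1}\Bigl(\frac r{R_1}\Bigr)^\mu
+\int_{R_1}^r\Bigl(\frac rs\Bigr)^\mu s\,ds.
\]
Condition \eqref{GYcond} says that $\alpha_0\ge0$. If $\alpha_0<0$, the function
$\mu\mapsto|\alpha_0|\gamma_\mu(R_0)$ increases strictly to infinity and is less
than $R_0$ at $\mu=0$. So there is exactly one $\mu_*>0$ with
\begin{equation}\label{mustar}
|\alpha_0|\,\gamma_{\mu_*}(R_0)=R_0.
\end{equation}
Let $E$ be the separable Banach space of real power series $F(r)=\sum F_kr^k$
with norm $\sum|F_k|(2R_0)^k$. For $\mu\in\BR$ and $F\in E$ consider the data
\begin{equation}\label{data}
a_*=-\frac{\nu\mu}{R_0}\ \text{on }\Gamma_0,\qquad
a_*=\frac{\nu\mu}{R_1}\ \text{on }\Gamma_1,\qquad
\bb_*=\boldsymbol0,\qquad\bff=F(r)\be_\theta,
\end{equation}
for which $\CF_0=-2\pi\nu\mu$.

\begin{theo}\label{th3}
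In the annulus, \eqref{NS}--\eqref{slip} is solvable for all data if and only if
$\beta_0R_0\ge2\nu$. If $\beta_0R_0<2\nu$, then:
\begin{enumerate}
\item[(i)] there is a weak solution for all data with $\CF_0>-2\pi\nu\mu_*$;
\item[(ii)] for the data \eqref{data} with $\mu=\mu_*$ there is no weak solution,
for every $F$ outside a meager subset of $E$.
\end{enumerate}
\end{theo}

\begin{exam}
The example of Korobkov and Ren \cite[Example 2.9]{GY} has $R_1=1$, $R_0=2$,
$\nu=1$, $\beta_0=3/4$, $\beta_1=0$, $\mu=3$ and $F=0$. Here $\gamma_3(2)=8$, so
$\mu_*=3$. By (ii) and Baire's theorem, an arbitrarily small analytic force turns
this problem, which has infinitely many solutions, into one that has none.
\end{exam}

\begin{rema}
(i) Theorem \ref{th2} allows fluxes of size $\nu\log(1+1/\Lambda)$, and this order
is optimal. Indeed, as $\alpha_0\uparrow0$ with $\nu,\beta_1,R_0,R_1$ fixed,
$\Lambda(\p\Omega)$ is comparable to $|\alpha_0|$, while
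$\mu_*\log(R_0/R_1)=\log(1/|\alpha_0|)+O(1)$. The same applies to \eqref{cond}.

(ii) We do not decide solvability for nonsymmetric data with
$\CF_0<-2\pi\nu\mu_*$. The constant in \eqref{apriori} depends on $\beta$, and we
make no claim about the no-slip problem.
\end{rema}

Part (ii) of Theorem \ref{th3} rests on the following result.

\begin{theo}\label{th4}
Fix the annulus, $\nu$, $\beta_0$, $\beta_1$ and $\mu\in\BR$. For every $F$
outside a meager subset of $E$, all weak solutions with the data \eqref{data} are
invariant under rotations.
\end{theo}

\section{Preliminaries}\label{sec:pre}
Planar fields are regarded as fields in $\BR^3$ when we use $\curl$ and $\times$.
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and omit $dx$ and $ds$. For a
function $h$ on $\p\Omega$, $\bar h$ is the function equal on each $\Gamma_j$ to
the mean of $h$ over $\Gamma_j$. For $0<s<t$ we put
$\rho_{s,t}=\min\{\max\{\rho,s\},t\}$.

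\subsection{Two boundary formulas}
Let $B=\beta I+2\nu W$. If $\bw$ is tangential, so is $B\bw$, and
$B\bw\cdot\bw\ge(\beta+2\nu\kappa)|\bw|^2$. The first formula below is classical;
compare \cite[Proposition 8.5]{GY}.

\begin{lemm}\label{lem:curl}
For $\bw,\bphi\in J$,
\begin{equation}\label{curlform}
[\bw,\bphi]=\nu\int_\Omega\curl\bw\cdot\curl\bphi+\int_{\p\Omega}B\bw\cdot\bphi.
\end{equation}
For tangential $\bh\in W^{1/2,2}(\p\Omega)$ and $q\in W^{2,2}(\Omega)$,
\begin{equation}\label{tang}
\Bigl|\int_{\p\Omega}\bh\cdot\nabla q\Bigr|
\le C\|\bh\|_{W^{1/2,2}(\p\Omega)}\|\nabla q\|_2.
\end{equation}
\end{lemm}
\begin{proof}
We have $\frac12S(\bw):S(\bphi)-\curl\bw\cdot\curl\bphi
=2\sum\p_iw_j\,\p_j\varphi_i$. For smooth fields tangent to $\p\Omega$, the
integral of the right side is
$2\int_\Omega\dv\bw\dv\bphi+2\int_{\p\Omega}W\bw\cdot\bphi$. Such fields are dense
among the $W^{1,2}$ fields tangent to $\p\Omega$, which gives \eqref{curlform}.
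For \eqref{tang}, extend $\bh\times\bn$ to $\boldsymbol H\in W^{1,2}(\Omega)$ and
use $\int_{\p\Omega}\bh\cdot\nabla q=\int_\Omega\curl\boldsymbol H\cdot\nabla q$.
\end{proof}

\subsection{An oscillation estimate}
\begin{lemm}\label{lem:osc}
Let $\bA\in L^6(\Omega)$ and $\rho\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ with
$\operatorname{ess\,sup}\rho>0$. Suppose that
\[
\int_\Omega|\nabla\log\rho_{s,t}|^2\le-\int_\Omega\bA\cdot\nabla\log\rho_{s,t}
\qquad\text{for all }0<s<t.
\]
Then $\operatorname{ess\,sup}\rho\le e^{C(\Omega)\|\bA\|_6}
\operatorname{ess\,inf}\rho$ and $\|\nabla\log\rho\|_2\le\|\bA\|_2$.
\end{lemm}
\begin{proof}
By the Schwarz inequality,
$\|\nabla\log\rho_{s,t}\|_2\le\|\bA\|_{L^2(\{s<\rho<t\})}$. Let $\delta>0$,
$\sigma=\log\max\{\rho,\delta\}$ and $m(t)=|\{\sigma>t\}|$, and let $t_0$ be a
median of $\sigma$. For $t'>t\ge t_0$ the Sobolev--Poincar\'e inequality gives
\[
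(t'-t)\,m(t')^{1/6}\le C\|\nabla(\sigma-t)_+\|_2\le C\|\bA\|_6\,m(t)^{1/3}.
\]
Stampacchia's iteration lemma \cite[Lemme 4.1]{St} yields
$\sigma\le t_0+C\|\bA\|_6$. In the same way $\sigma\ge t_0-C\|\bA\|_6$. Now let
$\delta\to0$.
\end{proof}

\subsection{A transversality lemma}
The following variant of the Sard--Smale theorem is close to those in
\cite[Chapter 5]{He}.

\begin{lemm}\label{lem:sard}
Let $X,Y$ be separable Hilbert spaces and $T\colon E\to Y$ bounded and linear. Let
$\CG\colon X\to Y$ be smooth, and let each $d\CG(x)$ have closed range and
finite-dimensional kernel. Then, for $F$ outside a meager subset of $E$, every
solution of $\CG(x)=TF$ satisfies $TE\subset\Ran d\CG(x)$.
\end{lemm}
\begin{proof}
Let $X_k$ be the set of $x$ with $\dim\ker d\CG(x)=k$ and
$TE\not\subset\Ran d\CG(x)$. By separability it suffices to find, for each
$x_0\in X_k$, a neighborhood $O$ such that $T^{-1}\CG(X_k\cap O)$ is meager.
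Choose $F^0$ with $TF^0\notin\Ran d\CG(x_0)$, and let $\Pi$ be the orthogonal
projection onto $Y'=\Ran d\CG(x_0)+\BR TF^0$. If $O$ is small, the map
$(x,F)\mapsto\Pi(\CG(x)-TF)$ is a submersion $O\times E\to Y'$, and
$\Pi\,d\CG(x)\colon X\to Y'$ is Fredholm of index $k-1$. Apply the Sard--Smale
theorem \cite{Sm} to the projection of the zero set of this map onto $E$. For $F$
outside a meager set, $\Pi\,d\CG(x)$ is onto at every zero $x\in O$. Then
$\dim\ker d\CG(x)\le k-1$, so $x\notin X_k$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:1}
\subsection{The Leray--Schauder scheme}
Let $\bU\in W^{2,2}(\Omega)$ be the gradient of a harmonic function with normal
derivative $a_*$. Write $\bu=\bw+\bU$ and $\bom=\curl\bu=\curl\bw$, and set
$\bg=\bb_*-\beta\bU_\tau-\nu[S(\bU)\bn]_\tau$. The $W^{2,2}$ norm of $\bU$ and the
$W^{1/2,2}$ norm of $\bg$ are at most $C\CD$. Since $\dv S(\bU)=\boldsymbol0$ and
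$\bu\cdot\nabla\bu=\bom\times\bu+\frac12\nabla|\bu|^2$, weak solutions correspond
to the solutions $\bw\in J$ of
\begin{equation}\label{hom}
[\bw,\bphi]+\lambda\int_\Omega(\bom\times\bu)\cdot\bphi
=\int_\Omega\bff\cdot\bphi+\int_{\p\Omega}\bg\cdot\bphi
\qquad\text{for all }\bphi\in J
\end{equation}
with $\lambda=1$. The map $\bw\mapsto\bom\times\bu$ is continuous and bounded from
$J$ to $L^{3/2}(\Omega)$, and $J$ embeds compactly in $L^3(\Omega)$. By the
Leray--Schauder theorem, a weak solution therefore exists if the solutions of
\eqref{hom} are bounded uniformly in $\lambda\in(0,1]$.

\subsection{The weight}
The parameter $K$ below is needed only in Section \ref{sec:2}.

\begin{lemm}\label{lem:weight}
Let $\bw\in J$, $\bu=\bw+\bU$, $\epsilon\ge\nu$ and $K\ge0$. There is
$\rho\in W^{2,2}(\Omega)$ with
\begin{equation}\label{rho}
\dv(\rho\bu+\epsilon\nabla\rho)=0\ \text{ in }\Omega,\qquad
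(\rho\bu+\epsilon\nabla\rho)\cdot\bn=-K(\rho-\bar\rho)\ \text{ on }\p\Omega,
\end{equation}
such that, for a suitable choice of $c_\Omega$,
\begin{gather}
1\le\rho\le e^M,\qquad\epsilon\|\nabla\rho\|_2\le e^M\|\bU\|_2,\qquad
K\int_{\p\Omega}(\rho-\bar\rho)^2\le Me^{2M}\int_{\p\Omega}|a_*|,\label{rhob}\\
\epsilon\int_\Omega|\nabla\log\rho_{s,t}|^2\le-\int_{\p\Omega}a_*\log\rho_{s,t}
\qquad(0<s<t).\label{level}
\end{gather}
\end{lemm}
\begin{proof}
Consider the operator from $W^{2,2}(\Omega)$ to
$L^2(\Omega)\times W^{1/2,2}(\p\Omega)$ given by
\[
\rho\mapsto\bigl(\dv(\rho\bu+\epsilon\nabla\rho),\
(\rho\bu+\epsilon\nabla\rho)\cdot\bn+K(\rho-\bar\rho)\bigr).
\]
Since $\|\rho\bu\|_{W^{1,2}}\le C\|\rho\|_{W^{1,4}}\|\bu\|_{W^{1,2}}$ and
$W^{2,2}$ embeds compactly in $W^{1,4}$, it is a compact perturbation of the
Neumann operator, and has index zero. It is not onto, because the two components
of an element of its range have equal integrals. Hence \eqref{rho} has a nonzero
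solution, and we may suppose that $\max\rho>0$.

Test \eqref{rho} with $-1/\rho_{s,t}$. As $\rho=\rho_{s,t}$ almost everywhere on
$\{\nabla\rho_{s,t}\ne\boldsymbol0\}$, we get
\begin{equation}\label{levelid}
\epsilon\int_\Omega|\nabla\log\rho_{s,t}|^2
+K\int_{\p\Omega}(\rho-\bar\rho)
\Bigl(\frac1{(\bar\rho)_{s,t}}-\frac1{\rho_{s,t}}\Bigr)
=-\int_\Omega\bu\cdot\nabla\log\rho_{s,t}.
\end{equation}
The boundary integrand is nonnegative. The right side equals
$-\int_{\p\Omega}a_*\log\rho_{s,t}=-\int_\Omega\bU\cdot\nabla\log\rho_{s,t}$. This
proves \eqref{level}, and Lemma \ref{lem:osc} applies with $\bA=\bU/\epsilon$.
Since $\|\bU\|_6\le C(\Omega)\|a_*\|_{W^{1/2,2}}$, normalizing $\min\rho=1$ gives
the first two bounds in \eqref{rhob}. The third follows from \eqref{levelid} with
$s<1$ and $t>e^M$.
\end{proof}

\subsection{The weighted energy identity}
Let $\bw$ solve \eqref{hom} with $\lambda\in(0,1]$, and take $\rho$ from Lemma
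\ref{lem:weight} with $\epsilon=\nu/\lambda$. Let $\bxi\in W^{1,2}(\Omega)$ be the
gradient of a harmonic function with normal derivative $-K(\rho-\bar\rho)$. Then
\[
\bphi=\rho\bu+\epsilon\nabla\rho-\bxi\in J,\qquad
\curl\bphi=\rho\bom+\nabla\rho\times\bu.
\]
Because $\bom\cdot(\nabla\rho\times\bu)=-(\bom\times\bu)\cdot\nabla\rho$ and
$\lambda\epsilon=\nu$, we have pointwise
\[
\nu\,\bom\cdot\curl\bphi+\lambda(\bom\times\bu)\cdot\bphi
=\nu\rho|\bom|^2-\lambda(\bom\times\bu)\cdot\bxi.
\]
Therefore \eqref{hom} and \eqref{curlform} give
\begin{equation}\label{key}
\nu\int_\Omega\rho|\bom|^2+\int_{\p\Omega}\rho B\bw\cdot\bw
=\lambda\int_\Omega(\bom\times\bu)\cdot\bxi+\CR,
\end{equation}
where
\[
\CR=\int_\Omega\bff\cdot\bphi+\int_{\p\Omega}\rho\,\bg\cdot\bw
+\int_{\p\Omega}(\bg-B\bw)\cdot(\rho\bU+\epsilon\nabla\rho-\bxi).
\]
The field $\bg-B\bw$ is tangential and $\epsilon\nabla\rho-\bxi$ is a gradient. So
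\eqref{tang} and \eqref{rhob} yield
\begin{equation}\label{rem}
|\CR|\le C(\Omega,\nu,\beta)\,(\CD+\|\bw\|)\,(e^M\CD+\|\bxi\|_2).
\end{equation}

Now take $K=0$, so that $\bxi=\boldsymbol0$. By \eqref{curlform} and
$1\le\rho\le e^M$, the left side of \eqref{key} is at least
\begin{equation}\label{coer}
\|\bw\|^2+\int_{\p\Omega}(\rho-1)B\bw\cdot\bw
\ge\bigl(1-(e^M-1)\Lambda(\p\Omega)\bigr)\|\bw\|^2.
\end{equation}
Thus $\vartheta\|\bw\|^2\le Ce^M\CD(\CD+\|\bw\|)$, and
$\|\bw\|\le C\vartheta^{-1}e^M\CD$ uniformly in $\lambda$. This proves Theorem
\ref{th1}.\qed

\section{Proof of Theorem \ref{th2}}\label{sec:2}
Here $d=2$. We combine \eqref{key} with Leray's argument by contradiction. We use
the following consequence of Bernoulli's law \cite[Corollary 4.6]{GY}: if
$\bv\in J$, $\Phi\in W^{1,q}(\Omega)$ for all $q<2$, and
$\curl\bv\times\bv=-\nabla\Phi$, then $\Phi$ is constant on each $\Gamma_j$.

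\begin{prop}\label{prop:limit}
Suppose that \eqref{NS}--\eqref{slip} has no weak solution. Then there are
$\bv\in J\setminus\{\boldsymbol0\}$ and $\rho\in W^{1,2}(\Omega)\cap
L^\infty(\Omega)$ such that $\curl\bv\times\bv$ is a gradient,
$\operatorname{ess\,inf}\rho>0$, $\rho$ equals a constant $\rho_j$ on each
$\Gamma_j$, and
\begin{gather}
\nu\int_\Omega\rho|\curl\bv|^2+\int_{\p\Omega}\rho B\bv\cdot\bv\le0,\label{lim1}\\
\nu\int_\Omega|\nabla\log\rho_{s,t}|^2\le-\sum_{j=0}^N\CF_j\log(\rho_j)_{s,t}
\qquad(0<s<t).\label{lim2}
\end{gather}
\end{prop}
\begin{proof}
There are solutions $(\bw_k,\lambda_k)$ of \eqref{hom} with $\|\bw_k\|\to\infty$.
We pass to subsequences without mention. Then $\lambda_k\to\lambda_0$, and
$\bw_k/\|\bw_k\|\to\bv$ weakly in $J$ and strongly in $L^4(\Omega)$ and
$L^2(\p\Omega)$. Testing \eqref{hom} with $\bw_k/\|\bw_k\|^2$ gives in the limit
$1+\lambda_0\int_\Omega(\curl\bv\times\bU)\cdot\bv=0$. So $\lambda_0>0$ and
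$\bv\ne\boldsymbol0$. Dividing \eqref{hom} by $\|\bw_k\|^2$, we find that
$\curl\bv\times\bv$ is orthogonal to $J$. It thus equals $-\nabla\Phi$, with
$\Phi\in W^{1,q}(\Omega)$ for $q<2$, and $\Phi$ is constant on each $\Gamma_j$.

Fix $K>0$, and let $\rho^k,\bxi^k$ be associated with $(\bw_k,\lambda_k)$ as in
\eqref{key}. By \eqref{rhob} both sequences are bounded in $W^{1,2}(\Omega)$. So
$\rho^k\to\rho^{(K)}$ weakly, and almost everywhere in $\Omega$ and on $\p\Omega$,
while $\bxi^k\to\bxi$ weakly, and strongly in $L^4(\Omega)$. The field $\bxi$ is
solenoidal and has zero flux through each $\Gamma_j$. Hence
\[
\int_\Omega(\curl\bv\times\bv)\cdot\bxi=-\int_{\p\Omega}\Phi\,\bxi\cdot\bn=0.
\]
Divide \eqref{key} by $\|\bw_k\|^2$. By \eqref{rem} and weak lower semicontinuity,
$\rho^{(K)}$ satisfies \eqref{lim1}. It also satisfies \eqref{rhob} and
\eqref{level} with $\nu$ in place of $\epsilon$. Finally, let $\rho$ be a weak
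$W^{1,2}$ limit of $\rho^{(K)}$ as $K\to\infty$. The last bound in \eqref{rhob}
gives $\rho=\bar\rho$ on $\p\Omega$, and the two inequalities pass to the limit.
\end{proof}

Suppose now that there is no weak solution, and take $\bv,\rho$ as above. We may
multiply $\rho$ by a constant so that $\operatorname{ess\,inf}\rho=1$. Let
$\nu\bA$ be the gradient of a harmonic function with normal derivative $\bar a_*$.
Then $\nu\|\bA\|_6\le C(\Omega)\sum|\CF_j|$, and \eqref{lim2} is the hypothesis of
Lemma \ref{lem:osc}. So $\rho\le e^{M'}$.

If $\CF_j\le0$ for all $j\ne i$, take $s<1$ and $t=\rho_i$ in \eqref{lim2}. By
\eqref{flux} the right side is
$-\sum_{j\ne i}\CF_j\log\min\{\rho_j/\rho_i,1\}\le0$. Thus $\min\{\rho,\rho_i\}$
is constant, and $\rho_i=1$. For either choice of $\Sigma$, then, $\rho=1$ on
$\p\Omega\setminus\Sigma$. As in \eqref{coer}, the left side of \eqref{lim1} is at
least $(1-(e^{M'}-1)\Lambda(\Sigma))\|\bv\|^2>0$, a contradiction.\qed

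\section{Proof of Theorem \ref{th4}}\label{sec:4}
From now on $\Omega$ is the annulus. Replacing $(\bu,\bff,\beta,a_*,\bb_*)$ by
$(\bu/\nu,\bff/\nu^2,\beta/\nu,a_*/\nu,\bb_*/\nu^2)$, we assume that $\nu=1$. We
write $\omega=\p_1u_2-\p_2u_1$, $\bu^\perp=(-u_2,u_1)$ and
$\nabla^\perp=(-\p_2,\p_1)$. A prime denotes $\p_r$, and $\p$ alone denotes
$\p_\theta$. The mean over $\theta$ is $\av\cdot$, and $Ph=h-\av h$. For the data
\eqref{data} we have $\bU=-\mu\be_r/r$ and $\bg=\boldsymbol0$.

\subsection{The equation and its adjoint}
Let $J^m=J\cap W^{m,2}(\Omega)$. Define $\CA(\bh,q)\in J$ by
\[
[\CA(\bh,q),\bxi]=\int_\Omega(\bh\cdot\bxi+q\curl\bxi)\qquad(\bxi\in J).
\]
This operator commutes with rotations, and it is bounded from
$W^{m-2,2}\times W^{m-1,2}$ to $J^m$ for $m\ge2$. For $m=2$ this is the regularity
theorem for the Stokes problem \cite[Theorem 3.16]{GY}. Higher $m$ follow by
induction, since $\zeta=\curl\CA(\bh,q)-q$ solves $-\Delta\zeta=\curl\bh$ with
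$\zeta=-\alpha_j\CA(\bh,q)\cdot\bn^\perp$ on $\Gamma_j$. Put
\[
\CN(\bw)=\bw+\CA(\omega\bu^\perp,0),\qquad
\CN^*(\bw,\bphi)=\bphi+\CA(-\omega\bphi^\perp,\bu^\perp\cdot\bphi).
\]
Weak solutions are the solutions of $\CN(\bw)=\CA(F\be_\theta,0)$, and
$\CN^*(\bw,\cdot)$ is the adjoint of $d\CN(\bw)$ with respect to $[\cdot,\cdot]$.
Every solution lies in $J^2$ \cite[Theorem 4.16]{GY}, hence in every $J^m$, and it
is real analytic in $\Omega$ \cite{Mo}. The solutions $\bphi\in J$ of
$\CN^*(\bw,\bphi)=\boldsymbol0$ also lie in every $J^m$.

Let $J_0$ be the space of $\bphi\in J$ with $\av{\bphi\cdot\be_\theta}=0$, and
$J_0^m=J_0\cap J^m$. For $\bw\in J$ and $\bphi\in J_0$ we write
\[
\bw=rV(r)\be_\theta+\nabla^\perp\psi,\qquad\bphi=\nabla^\perp\phi,\qquad
\av\psi=\av\phi=0,\qquad\psi=\phi=0\ \text{on }\p\Omega.
\]
Then $u_r=-(\mu+\p\psi)/r$, $u_\theta=rV+\psi'$ and $\omega=rV'+2V+\Delta\psi$. We
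have to show that $\psi=0$. Using $\Delta\bu=\nabla^\perp\omega$ for the second
identity, we compute
\begin{align}
P\Delta\curl\CN(\bw)&=\Delta^2\psi-V\p\Delta\psi+\Bigl(V''+\frac3rV'\Bigr)\p\psi
-P\Bigl[u_r(\Delta\psi)'+\frac{\psi'}r\p\Delta\psi\Bigr],\label{E1}\\
\Delta\curl\CN^*(\bw,\bphi)&=\Delta^2\phi+\bu\cdot\nabla\Delta\phi
+S(\bu):\nabla^2\phi.\label{E2}
\end{align}
Both vanish if $\bw$ is a solution and $\CN^*(\bw,\bphi)=\boldsymbol0$. Let
$\chi=\phi'-\phi/r$ and $\Theta h=h''-h'/r-\p^2h/r^2$. Then
\begin{gather*}
\Delta\phi=\chi'+\frac2r\chi+\frac{\phi+\p^2\phi}{r^2},\qquad
\Theta\phi=\chi'-\frac{\phi+\p^2\phi}{r^2},\\
S(\bu):\nabla^2\phi=2u_r'\,\Theta\phi+2\Bigl(V'+\frac{\Theta\psi}r\Bigr)\p\chi.
\end{gather*}

\subsection{A first-order system in the radial variable}
We choose unknowns that remove $V'$ and $V''$ from \eqref{E1} and \eqref{E2}. Let
$\eta=r^{-1}\bigl((\mu-1)\p\psi+P[(\p\psi)^2]\bigr)$ and
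\begin{gather*}
\psi_0=\psi,\qquad\psi_1=\psi',\qquad\psi_2=\psi''+V\p\psi,\qquad
\psi_3=\psi_2'-V(2\p\psi_1+\eta),\\
\chi_0=\chi,\qquad\chi_1=\chi',\qquad\chi_2=\chi''+2V\p\chi,\qquad
Z=(\psi_0,\psi_1,\psi_2,\psi_3,\phi,\chi_0,\chi_1,\chi_2).
\end{gather*}
An \emph{expression} is anything obtained from the components of $Z$, from
$r^{\pm1}$ and $e^{\pm i\theta}$, and from constants in the field
$\mathbb Q(i,\mu)$, by finitely many sums, products and applications of $\p$ and
$\av\cdot$. There are countably many expressions. For fixed $r$, each is a
polynomial map of $Z(r,\cdot)$.

The vanishing of \eqref{E1} reads
\[
\psi''''=V\p\psi''-\Bigl(V''+\frac3rV'\Bigr)\p\psi
+P\Bigl[\Bigl(u_r-\frac2r\Bigr)\psi'''\Bigr]+\CR_0+V\CR_1
\]
with expressions $\CR_0,\CR_1$. Indeed, the remaining terms are jointly affine in
$V$ and $\psi''=\psi_2-V\p\psi_0$, with coefficients depending on $\psi_0,\psi_1$.
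Since $\psi'''=\psi_2'-V'\p\psi_0-V\p\psi_1$, this is the same as
\[
\psi_2''=2(V\p\psi_1)'+V'\eta
+P\Bigl[\Bigl(u_r-\frac2r\Bigr)(\psi_2'-V\p\psi_1)\Bigr]+\CR_0+V\CR_1,
\]
that is,
\[
\psi_3'=-V\eta'+P\Bigl[\Bigl(u_r-\frac2r\Bigr)(\psi_3+V\p\psi_1+V\eta)\Bigr]
+\CR_0+V\CR_1.
\]
Note that $\eta'$ is an expression. Likewise, the vanishing of \eqref{E2} reads
\[
\chi'''+2V'\p\chi=-\Bigl(\frac3r+u_r\Bigr)\chi''-V\p\Delta\phi
-\frac2r\psi''\p\chi+\CR_2
\]
with an expression $\CR_2$. It follows that
$\chi_2'=\CR_3+V(\p\chi_1+\tilde\eta)$, where $\CR_3$ is an expression and
$\tilde\eta=(4-2\mu)r^{-1}\p\chi_0-r^{-2}\p(\phi+\p^2\phi)$. Altogether
\begin{equation}\label{sys}
Z'=Y_0(r,Z)+V\,Y_1(r,Z),
\end{equation}
where the components of $Y_0$ and $Y_1$ are expressions. For arbitrary smooth
enough $\bw\in J$ and $\bphi\in J_0$, the difference of the two sides of
\eqref{sys} consists of \eqref{E1}, \eqref{E2} and six zeros.

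For an expression $G$, let $dG$ be its differential in $Z$, and define the
expressions
\[
D_0G=\p_rG+dG[Y_0],\qquad D_1G=dG[Y_1].
\]
Along a solution of \eqref{sys} we have $G'=D_0G+VD_1G$. The operators $D_0,D_1$
obey the product rule and commute with $\p$ and $\av\cdot$. We need only the
following values:
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
&\psi_0&\psi_1&\psi_2&\phi&\chi_0&\chi_1&\chi_2\\\hline
D_0&\psi_1&\psi_2&\psi_3&\chi_0+\phi/r&\chi_1&\chi_2&\\
D_1&0&-\p\psi_0&2\p\psi_1+\eta&0&0&-2\p\chi_0&\p\chi_1+\tilde\eta
\end{array}
\end{equation}
In particular $D_1\eta=D_1\tilde\eta=0$, so that
\begin{equation}\label{D2}
D_1^2\psi_1=D_1^2\chi_1=0,\qquad D_1^2\psi_2=-2\p^2\psi_0,\qquad
D_1^2\chi_2=-2\p^2\chi_0.
\end{equation}

\subsection{Identities that hold for a generic force}
\begin{lemm}\label{lem:gen}
For $F$ outside a meager subset of $E$, the following holds whenever
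$\CN(\bw)=\CA(F\be_\theta,0)$, $\bphi\in J$ and $\CN^*(\bw,\bphi)=\boldsymbol0$.
\begin{enumerate}
\item[(i)] $\bphi\in J_0$.
\item[(ii)] If an expression $G$ vanishes identically in $\Omega$ when evaluated
at $(\bw,\bphi)$, then so do $D_0G$ and $D_1G$.
\end{enumerate}
\end{lemm}
\begin{proof}
For each expression $G$ choose $m\ge6$ so large that evaluation of $G$ is a
continuous polynomial map $J^m\times J^m_0\to L^2(\Omega;\mathbb C)$. Define
\[
\CG(\bw,\bphi)=(\CN(\bw),\CN^*(\bw,\bphi),G),\qquad
TF=(\CA(F\be_\theta,0),\boldsymbol0,0),
\]
with values in $J^m\times J^m\times L^2(\Omega;\mathbb C)$. The first two
components of $d\CG$ form the inclusion plus a bounded operator into
$J^{m+1}\times J^{m+1}$. So $d\CG$ has closed range and finite-dimensional kernel.
We discard the countably many meager sets given by Lemma \ref{lem:sard}. As $E$ is
dense in $W^{m-2,2}(R_1,R_0)$, we conclude: if $\CG(\bw,\bphi)=TF$, then for every
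$\dot F\in W^{m-2,2}(R_1,R_0)$ there is $(\dot\bw,\dot\bphi)\in J^m\times J_0^m$
with
\begin{equation}\label{lin}
d\CG(\bw,\bphi)(\dot\bw,\dot\bphi)=(\CA(\dot F\be_\theta,0),\boldsymbol0,0).
\end{equation}

(i) Apply this with $G=0$ to the pair $(\bw,\boldsymbol0)$. Then
$\int_\Omega\dot F\be_\theta\cdot\bphi=[d\CN(\bw)\dot\bw,\bphi]=0$ for every
$\dot F$, so $\bphi\in J_0$.

(ii) Since $D_0G+VD_1G=0$, it suffices to show that $D_1G=0$. Suppose instead that
$D_1G(r,\theta_0)\ne0$ for all $r$ in an open interval $I$. Choose
$\dot F\in W^{m-2,2}(R_1,R_0)$ that is not $C^\infty$ on $I$, and solve
\eqref{lin}.

The first two equations in \eqref{lin} write $(\dot\bw,\dot\bphi)$ as a
rotation-invariant pair plus the image of $(\dot\bw,\dot\bphi)$ under an operator
that gains one derivative. This operator is built from $\CA$ and the smooth fields
$\bw,\bphi$. Differentiating the polar components in $\theta$, we see by induction
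that all $\theta$-derivatives of $(\dot\bw,\dot\bphi)$ lie in $W^{m,2}$. Let
$\dot Z,\dot V$ be the resulting variations of $Z,V$. Then $\dot Z$ is a $C^1$
function of $r$ with values in $C^\infty(\mathbb S^1)^8$.

By \eqref{lin} the variations of \eqref{E1}, \eqref{E2} and $G$ vanish. Hence
\begin{equation}\label{linsys}
\dot Z'=(dY_0+V\,dY_1)[\dot Z]+\dot V\,Y_1,\qquad dG[\dot Z]=0.
\end{equation}
Differentiating the second identity in $r$ and using the first, we get
\begin{equation}\label{feedback}
d(D_0G)[\dot Z]+V\,d(D_1G)[\dot Z]+\dot V\,D_1G=0.
\end{equation}
If $\dot Z\in C^k(I;C^\infty(\mathbb S^1)^8)$, then \eqref{feedback} at
$\theta=\theta_0$ gives $\dot V\in C^k(I)$, and \eqref{linsys} gives
$\dot Z\in C^{k+1}(I;C^\infty(\mathbb S^1)^8)$. So $\dot\bw$ is smooth for
$r\in I$. Applying $\Delta\curl$ to the first equation in \eqref{lin} now shows
that $(r\dot F)'$ is smooth on $I$. This contradicts the choice of $\dot F$.
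\end{proof}

\subsection{Arriving at a contradiction}
Let $F$ be as in Lemma \ref{lem:gen}, and suppose that there is a solution with
$\psi\not\equiv0$. Write $\hat h_l=\av{e^{-il\theta}h}$ and
$\mathcal Z=\{l\in\mathbb Z:\hat\psi_l\not\equiv0\}$. Each $\hat\psi_l$ is
analytic in $(R_1,R_0)$, and for fixed $r$ these coefficients decay exponentially
in $l$.

\emph{Step 1: $\mathcal Z\cup\{0\}=k\mathbb Z$ for some $k\ge1$.}
We use Lemma \ref{lem:gen} with $\bphi=\boldsymbol0$. Let
$l\notin\mathcal Z\cup\{0\}$, and consider the symmetric bilinear forms
\[
B_j(g,h)=\sum_{p+q=l}pq(p-q)^{2j}\,\hat g_p\hat h_q\qquad(j\ge0).
\]
Each $B_j(\psi_0,\psi_0)$ is an expression. Since $\av{e^{-il\theta}\psi_0}$
vanishes, so does
\[
D_1D_0^2\av{e^{-il\theta}\psi_0}=\av{e^{-il\theta}(2\p\psi_1+\eta)}.
\]
On our solution the linear terms drop out, and this equals
$-r^{-1}B_0(\psi_0,\psi_0)$. By \eqref{table} and \eqref{D2},
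\begin{align*}
D_1^2D_0^2B_j(\psi_0,\psi_0)
&=D_1^2\bigl(2B_j(\psi_1,\psi_1)+2B_j(\psi_0,\psi_2)\bigr)\\
&=4B_j(\p\psi_0,\p\psi_0)-4B_j(\psi_0,\p^2\psi_0)=2B_{j+1}(\psi_0,\psi_0).
\end{align*}
So $B_j(\psi,\psi)=0$ for all $j$. Thus the even analytic function
$t\mapsto\sum_{p+q=l}pq\,\hat\psi_p\hat\psi_q\,e^{i(p-q)t}$ has zero Taylor
series. Its frequencies are distinct, so $\hat\psi_p\hat\psi_q\equiv0$ whenever
$p+q=l$. By analyticity in $r$, $l$ is not a sum of two elements of $\mathcal Z$.
Since $\mathcal Z=-\mathcal Z$, the set $\mathcal Z\cup\{0\}$ is a group.

\emph{Step 2: an adjoint solution.}
The operator $d\CN(\bw)$ is the identity plus a compact operator. It commutes with
the rotation by $2\pi/k$, and so does its adjoint. Differentiating the family of
rotated solutions, we see that its kernel contains
$\nabla^\perp\p\psi\ne\boldsymbol0$, which is invariant under that rotation. By
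the Fredholm alternative in the space of invariant fields, there is an invariant
$\bphi\ne\boldsymbol0$ with $\CN^*(\bw,\bphi)=\boldsymbol0$. By Lemma
\ref{lem:gen}(i), $\bphi=\nabla^\perp\phi\in J_0$. Hence
\begin{equation}\label{supp}
\hat\phi_l\equiv0\quad\text{for }l\notin\mathcal Z.
\end{equation}

Let $\bxi=\zeta(r)\be_\theta$ with $\zeta\in C_0^\infty(R_1,R_0)$. Then
$[\bxi,\bphi]=0$, and so
\[
0=[d\CN(\bw)\bxi,\bphi]
=\int_\Omega(\bu\cdot\nabla\bxi+\bxi\cdot\nabla\bu)\cdot\bphi
=-\int_\Omega S(\bphi)\bu\cdot\bxi.
\]
As $S(\bphi)_{r\theta}=\Theta\phi$ and $S(\bphi)_{\theta\theta}=2\p\chi/r$, this
says that the expression
\[
H=\av{\chi_1\,\p\psi_0+2\chi_0\,\p\psi_1}+H_0,\qquad
H_0=-r^{-2}\av{(\phi+\p^2\phi)\,\p\psi_0},
\]
vanishes identically.

\emph{Step 3: $\phi=0$.}
Put $Q_j=\av{\chi_0\,\p^j\psi_0}$. By \eqref{table},
\[
D_0H=\av{\chi_2\,\p\psi_0+3\chi_1\,\p\psi_1+2\chi_0\,\p\psi_2}+D_0H_0.
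\]
The last term involves only $\phi,\chi_0,\psi_0,\psi_1$ and is affine in $\psi_1$,
so $D_1^2$ annihilates it. From \eqref{table} and \eqref{D2} we obtain
\begin{align*}
D_1^2D_0H&=\av{-2\,\p^2\chi_0\,\p\psi_0+12\,\p\chi_0\,\p^2\psi_0
-4\chi_0\,\p^3\psi_0}=-18\,Q_3,\\
D_1D_0Q_j&=\av{-2\,\p\chi_0\,\p^j\psi_0-\chi_0\,\p^{j+1}\psi_0}=Q_{j+1}.
\end{align*}
By Lemma \ref{lem:gen}(ii), $Q_j=0$ for all $j\ge3$. For each $r\in(R_1,R_0)$, the
analytic periodic function
\[
t\mapsto\av{\chi(r,\cdot)\,\psi(r,\cdot+t)}
=\sum_l\hat\chi_{-l}(r)\,\hat\psi_l(r)\,e^{ilt}
\]
is therefore a polynomial, hence constant. So $\hat\chi_{-l}\hat\psi_l\equiv0$ for
$l\ne0$. For $l\in\mathcal Z$ the zeros of $\hat\psi_l$ are isolated, and thus
$r(\hat\phi_{-l}/r)'=\hat\chi_{-l}\equiv0$. Since $\phi=0$ on $\p\Omega$, we get
$\hat\phi_{-l}\equiv0$. With \eqref{supp} this gives $\bphi=\boldsymbol0$, a
contradiction. Theorem \ref{th4} is proved.\qed

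\section{Proof of Theorem \ref{th3}}\label{sec:3}
We keep $\nu=1$. The case $\alpha_0\ge0$ is covered by Theorem \ref{th1}, so let
$\alpha_0<0$.

\subsection{Nonexistence at the critical flux}
Let $\mu=\mu_*$ and $\gamma=\gamma_{\mu_*}$. Then
\[
\gamma'-\mu\gamma/r=r,\qquad\alpha_1\gamma(R_1)=R_1,\qquad
\alpha_0\gamma(R_0)=-R_0.
\]
Suppose that $\bw=y(r)\be_\theta$ solves \eqref{hom} with $\lambda=1$. Test with
$\bphi=\gamma\be_\theta/r$, whose curl is $\gamma'/r$. By \eqref{curlform},
\begin{align*}
2\pi\int_{R_1}^{R_0}F\gamma\,dr
&=\int_\Omega\omega\,\frac{\gamma'-\mu\gamma/r}r
+2\pi\sum_{j=0,1}\alpha_j\gamma(R_j)y(R_j)\\
&=\int_\Omega\omega-2\pi R_0y(R_0)+2\pi R_1y(R_1)=0.
\end{align*}
Since $\gamma>0$, this confines $F$ to a closed hyperplane of $E$. Outside this
hyperplane and the meager set of Theorem \ref{th4} there is no weak solution at
all. This proves (ii).

\subsection{An inequality for steady Euler flows}
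The next lemma adapts the argument of P.-L.~Lions \cite{Li}, which combines
Pohozaev's identity with the isoperimetric inequality.

\begin{lemm}\label{lem:euler}
Let $\bv\in J$ and $\omega=\curl\bv$, and suppose that $\omega\bv^\perp$ is a
gradient. Put $A_j=\bigl(2\pi R_j\int_{\Gamma_j}|\bv|^2\bigr)^{1/2}$. Then
$A_0\le A_1+\|\omega\|_1$.
\end{lemm}
\begin{proof}
Write $\bv=\nabla^\perp\Psi$, with $\Psi\in W^{2,2}(\Omega)$ constant on each
circle. Pohozaev's identity is
\begin{equation}\label{poh}
\int_\Omega\omega\,x\cdot\nabla\Psi=\frac12\int_{\p\Omega}|\bv|^2\,x\cdot\bn
=\frac{A_0^2-A_1^2}{4\pi}.
\end{equation}
By the Morse--Sard theorem of \cite{BKK} (see \cite[Theorem 3.4]{GY}), for almost
every $t$ the set $\{\Psi=t\}$ is a finite disjoint union of $C^1$ Jordan curves in
$\Omega$, at all points of which $\Psi$ is differentiable with
$\nabla\Psi\ne\boldsymbol0$. On such a curve $\bv=\varsigma|\bv|\btau$, where
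$\btau$ is the counterclockwise unit tangent and $\varsigma=\pm1$.

For $g=1$ and for $g=\omega$ we have $\dv(g\bv)=0$. Test this with $k(\Psi)\zeta$,
where $k\in C^1(\BR)$ and $\zeta\in C_0^1(\Omega)$. The coarea formula for Sobolev
functions \cite{MSZ} gives
$\int_{\{\Psi=t\}}g\varsigma\,\btau\cdot\nabla\zeta=0$ for almost every $t$. Let
$\zeta$ run through a countable dense set. Then for all $t$ in a Borel set of full
measure, $\varsigma$ and $\omega$ are constant almost everywhere on each curve of
$\{\Psi=t\}$. Let $\Omega'$ be the union of these curves.

Let $C$ be one of them, and $D$ the open planar region it encloses. By Stokes'
theorem and the Schwarz inequality on $\Gamma_1$,
\[
\int_C|\bv|=\Bigl|\int_C\bv\cdot\btau\Bigr|\le A_1+\int_{D\cap\Omega}|\omega|.
\]
The isoperimetric inequality gives
$4\pi|D|\le\int_C|\bv|\int_C|\bv|^{-1}$. Hence
\[
\Bigl|\int_C\omega\,\frac{x\cdot\nabla\Psi}{|\nabla\Psi|}\Bigr|
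=2\,|D|\,\bigl|\omega|_C\bigr|
\le\frac1{2\pi}\Bigl(A_1+\int_{D\cap\Omega}|\omega|\Bigr)
\int_C\frac{|\omega|}{|\nabla\Psi|}.
\]
Sum over the curves and integrate in $t$. If $D_x$ is the region enclosed by the
curve through $x\in\Omega'$, then \eqref{poh} and the coarea formula yield
\[
A_0^2-A_1^2\le2A_1\|\omega\|_1
+2\int_{\Omega'}\int_{D_x\cap\Omega}|\omega(x)|\,|\omega(y)|\,dy\,dx.
\]
The domain of the double integral is measurable, because components of level sets
depend upper semicontinuously on the point. It is disjoint from its image under
$(x,y)\mapsto(y,x)$, since two disjoint Jordan curves cannot enclose each other.
So the last term is at most $\|\omega\|_1^2$.
\end{proof}

\subsection{Existence below the critical inflow}
Let $\CF_0=-2\pi\mu$ with $\mu<\mu_*$. If $\mu\le0$, Theorem \ref{th2} applies with
$\Sigma=\Gamma_1$, because $\Lambda(\Gamma_1)=0$. So let $0<\mu<\mu_*$, suppose
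that there is no weak solution, and take $\bv,\rho$ from Proposition
\ref{prop:limit}, normalized by $\rho_0=1$. Inequality \eqref{lim2} becomes
\[
\int_\Omega|\nabla\log\rho_{s,t}|^2
\le2\pi\mu\log\frac{(\rho_0)_{s,t}}{(\rho_1)_{s,t}}.
\]
Taking $s$ small and $t$ large shows that $\rho_1\le1$. Taking $s=1$, and then
$t=\rho_1$, shows that $\rho_1\le\rho\le1$.

We compare $\rho$ with $(r/R_0)^\mu$ by Talenti's method \cite{Ta}. Extend
$h=-\log\rho$ to the hole by the constant $-\log\rho_1$. Then $h\ge0$ belongs to
$W_0^{1,2}(\{r<R_0\})$, and
$\int_{\{t<h<t'\}}|\nabla h|^2\le2\pi\mu(t'-t)$. With $m(t)=|\{h>t\}|$, the
isoperimetric and Schwarz inequalities give, for $0\le t<t'$,
\[
4\pi m(t')(t'-t)^2\le\Bigl(\int_{\{t<h<t'\}}|\nabla h|\Bigr)^2
\le2\pi\mu(t'-t)\bigl(m(t)-m(t')\bigr).
\]
Iterating over small steps, we obtain $m(t)\le\pi R_0^2e^{-2t/\mu}$. The right side
is the area of $\{\mu\log(R_0/r)>t\}$. For $t<-\log\rho_1$ the set $\{h>t\}$
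contains the hole, and for all other $t$ it is null. Therefore
\[
\frac1{\rho_1}\le\Bigl(\frac{R_0}{R_1}\Bigr)^\mu,\qquad
\int_\Omega\frac1\rho\le\int_\Omega\Bigl(\frac{R_0}r\Bigr)^\mu,
\]
and consequently
\[
\frac{2\pi R_1}{\alpha_1\rho_1}+\int_\Omega\frac1\rho\le2\pi\gamma_\mu(R_0).
\]

Put $\mathcal E=\int_\Omega\rho\,\omega^2+\frac{\alpha_1\rho_1}{2\pi R_1}A_1^2$,
where $\omega=\curl\bv$. By Lemma \ref{lem:euler}, the Schwarz inequality and
\eqref{lim1},
\[
A_0^2\le(A_1+\|\omega\|_1)^2\le2\pi\gamma_\mu(R_0)\,\mathcal E,\qquad
\mathcal E\le\frac{|\alpha_0|}{2\pi R_0}A_0^2.
\]
As $\mu<\mu_*$, \eqref{mustar} gives $|\alpha_0|\gamma_\mu(R_0)<R_0$. Hence
$\mathcal E=A_0=0$, and $\|\bv\|=0$ by \eqref{curlform}. This contradiction proves
(i) and completes the proof of Theorem \ref{th3}.\qed

\end{document}
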